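\documentclass[oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Pp}{\mathcal P}
\newcommand{\p}{\mathfrak p}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}
\title[Frobenius angles over arbitrary number fields]{Upper bounds towards
the Sato--Tate conjecture for abelian varieties of $\GL_2$-type over arbitrary
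number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an abelian variety of $\GL_2$-type over an arbitrary number field, we bound
the number of primes at which more than half of the Frobenius angles are close
to $0$ or $\pi$. For a general abelian variety, we bound the number of primes at
which more than three quarters of the angles cluster at one of these points. The
bounds are unconditional, hold at all scales down to $x^{-1/2}$, and use no
$L$-functions.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be an abelian variety of dimension $g\geq 1$ over a number field $k$.
Fit\'e and Guitart \cite{FG} decompose the Tate module of an abelian variety
potentially of $\GL_2$-type by means of an Artin representation and a compatible
system of rank $2$, and deduce cases of the Sato--Tate conjecture. Their base
field must be totally real, because they apply potential automorphy theorems to
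the rank $2$ system. No such theorems are available over a general number field.

This article obtains information on the archimedean distribution of Frobenius
classes with no hypothesis on $k$. It falls well short of the Sato--Tate
conjecture, of which no new case is proved. The conjecture predicts that the
Frobenius classes put no mass on the boundary of the space of conjugacy classes.
We prove this, quantitatively, for the faces of large enough codimension.

Our main setting is the following one.

\begin{hypothesis}\label{hyp}
There is a totally real or CM field $F$ of degree $g$ in $\End(A)\otimes\Q$, and
a character $\varepsilon\colon G_k\to F^\times$ of finite order, such that for
almost all primes $\p$ the characteristic polynomial of Frobenius over $F$ is
$X^2-a_\p X+\varepsilon(\p)\Nm(\p)$.
\end{hypothesis}

The hypothesis holds for elliptic curves, for abelian varieties with real
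multiplication by a field of degree $g$, for modular abelian varieties, and for
the varieties that realize the rank $2$ systems of \cite[\S3]{FG}. The numbers
$a_\p^2/\varepsilon(\p)$ generate a totally real field $M$. Let
$\tau_1,\dots,\tau_m$ be its real embeddings, and define the \emph{Frobenius
angles} by
$$
\tau_i\big(a_\p^2/\varepsilon(\p)\big)=4\Nm(\p)\cos^2\theta_{i,\p}\,,\qquad
i=1,\dots,m\,.
$$
This determines $\theta_{i,\p}\in[0,\pi]$ up to $\theta\mapsto\pi-\theta$, and so
it determines $\sin\theta_{i,\p}$.

\begin{theorem}\label{thm1}
Let $A$ satisfy Hypothesis~\ref{hyp}. Let $x\geq 2$, let
$\delta_1,\dots,\delta_m\in[x^{-1/2},1]$, and put $\delta=\min_i\delta_i$. Then
$$
\#\{\p:\Nm(\p)\leq x,\ \sin\theta_{i,\p}\leq\delta_i\text{ for all }i\}\ \ll\
\frac{(\delta_1\cdots\delta_m)^{2/m}}{\delta}\,\log\frac2\delta\cdot
\frac{x}{\log x}\,,
$$
with an implied constant that depends only on $A$, $k$, and $F$.
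\end{theorem}

If $r$ of the $\delta_i$ equal $\delta$ and the rest equal $1$, the proportion of
primes is $O(\delta^{2r/m-1}\log(2/\delta))$. Hence no weak limit of the
empirical distributions of the angles gives mass to a face of the cube
$[0,\pi]^m$ of dimension less than $m/2$. Each of the $r$ angles may be near
either endpoint, independently of the others.

Without endomorphisms we obtain a weaker statement. For any $A$, write the
eigenvalues of Frobenius at $\p$ as $\Nm(\p)^{1/2}e^{\pm i\varphi_j}$, with
$\varphi_1,\dots,\varphi_g\in[0,\pi]$.

\begin{theorem}\label{thm2}
Let $A$ be any abelian variety of dimension $g$ over a number field $k$, and let
$r$ be an integer with $3g/4<r\leq g$. For $x\geq2$ and $\delta\in[x^{-1/2},1]$,
the number of primes of norm at most $x$ at which at least $r$ of the
$\varphi_j$ lie in $[0,\delta]$ is
$$
\ll_{A,k}\ \delta^{4r/g-3}\,\log\frac2\delta\cdot\frac{x}{\log x}\,.
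$$
The same bound holds for the interval $[\pi-\delta,\pi]$.
\end{theorem}

Both theorems are deduced in Section~\ref{sec3} from one estimate, proved in
Section~\ref{sec2}. Suppose that the Frobenius endomorphism $\pi_\p$ is close to
an endomorphism $\mu$ of $A$. Then $\mu-\pi_\p$ has small degree, and yet it
agrees with $\mu$ to order $\Nm(\p)$ on the formal group modulo $\p$. This forces
a nonzero determinant, built from the Taylor expansion of $\mu$, to be divisible
by a large power of $\p$. One $\mu$ serves for all the relevant primes with norm
in an interval, and the product formula limits their number.

The tools come from transcendence theory. Applying them to formal groups modulo
many primes goes back to the Chudnovskys' proof of the isogeny theorem
\cite{CC85}, as developed by Bost \cite{Bos01} and Graftieaux \cite{Gra01}. The
use of a Frobenius congruence recalls Dobrowolski \cite{Dob79}. Our determinant
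is an interpolation determinant in the sense of Laurent, filtered by order of
vanishing as in \cite{Bos01}. The zero estimate is Philippon's \cite{Phi86}.

Some cases of Theorem~\ref{thm1} were known. For fixed $\delta_i$ and
$x\to\infty$, it follows from the Sato--Tate conjecture whenever that is proved,
as in \cite{BLGG11}, \cite{FG}, and \cite{ACC23}. For an elliptic curve with CM,
Hecke's equidistribution theorem shows that it is optimal up to the factor
$\log(2/\delta)$.

Even over $\Q$, the uniformity in $\delta$ reaches scales far below those of the
unconditional effective Sato--Tate theorems. For modular abelian varieties it has
the following consequence.

\begin{corollary}\label{cor}
Let $f=\sum a_nq^n\in S_2(\Gamma_1(N))$ be a newform whose coefficient field has
degree $g$, and let $g/2<r\leq g$. The number of primes $p\leq x$ such that
$|\sigma(a_p)|\geq2\sqrt p-1$ for at least $r$ embeddings $\sigma$ of that field
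is $O_f\big(x^{1-(2r-g)/(4g)}\big)$.
\end{corollary}

When $g=1$ these are the extremal primes of an elliptic curve, and the bound is
$O(x^{3/4})$. For a CM curve their number has order $x^{3/4}/\log x$
\cite{JP17}. For a curve without CM, symmetric power $L$-functions give
$O(x^{1/2})$ under the Riemann hypothesis \cite{DGMPT20}, and logarithmic savings
without it \cite{GTW21}. In the latter case one can also reach $x^{3/4+o(1)}$ by
counting prime factors of values of class polynomials, as is done for
supersingular primes in \cite{Elk91}. That argument says nothing for fixed
$\delta$.

\subsection*{Conventions and notations.}
We write $\End(A)$ for the ring of endomorphisms defined over the base field.
Finitely many primes, including those of bad reduction, are discarded without
comment. For the others, $A_\p$ is the reduction of $A$ and $\pi_\p$ its
Frobenius endomorphism. For a set $\Pp$ of primes we put
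$\vartheta(\Pp)=\sum_{\p\in\Pp}\log\Nm(\p)$. By Chebyshev's estimate, the primes
of norm at most $y$ contribute $O(y)$ to such a sum. The constants
$c_0,c_1,\dots$ and all implied constants depend only on $A$, $k$, $F$, and the
choices made at the start of Section~\ref{sec2}.

\section{An interpolation determinant}\label{sec2}

In this section $A$ is any abelian variety of dimension $g$ over $k$, and $F$ is
a totally real or CM field of any degree, contained in $\End(A)\otimes\Q$ with
the same unit. We allow $F=\Q$. All our theorems are invariant under isogeny, so
we assume that the ring of integers $\Oo$ of $F$ lies in $\End(A)$. For
$\mu\in F$, put $\|\mu\|=\max_\sigma|\sigma(\mu)|$, where $\sigma$ runs over the
complex embeddings of $F$.

Choose an ample line bundle $L$ on $A$ whose Rosati involution $\dagger$ induces
complex conjugation on $F$. To find one, take any ample $L_0$ and a $\Q$-basis
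$e_i\in\Oo$ of $F$ that is orthogonal for $\Tr(a\bar b)$. Take positive integers
$n_i$ proportional to $1/\Tr(e_i\bar e_i)$. Then
$\sum_in_i\sigma(e_i)\overline{\sigma'(e_i)}=0$ for $\sigma\neq\sigma'$. So the
eigenspaces of $F$ in $\Lie(A_\C)$ are orthogonal for the Riemann form of
$L=\bigotimes_ie_i^*L_0^{n_i}$, as required. After replacing $L$ by its cube, it
defines a projectively normal embedding $A\subseteq\mathbb P^N$. Put
$h=h^0(A,L)$.

Choose coordinates $X_0,\dots,X_N$ in which the origin is $(1:0:\dots:0)$, and
put $y_j=X_j/X_0$. We may assume that $t=(y_1,\dots,y_g)$ is a system of local
parameters at the origin. Let $S$ be a finite set of places containing the
archimedean ones. We take it so large that, over the ring of $S$-integers, the
closure of $A$ in $\mathbb P^N$ is an abelian scheme with parameters $t$ along
the zero section. For $\p\notin S$, the reduction of $L$ extends $\dagger$ to
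$\End(A_\p)\otimes\Q$.

\begin{definition}
For $\mu\in\Oo$ and integers $D_1,D_2\geq1$, let $\Pp(\mu,D_1,D_2)$ be the set of
primes $\p\notin S$ for which there exists $\phi\in\mu+\End(A_\p)\pi_\p$ with
\begin{equation}\label{eq:small}
\deg\big(D_1+D_2\,\phi^\dagger\phi\big)\leq\tfrac14(D_1D_2)^{2g}\,.
\end{equation}
\end{definition}

\begin{proposition}\label{prop}
There is a constant $C\geq2$ with the following property. Suppose that
$\|\mu\|^2\geq CD_1$, and that either $D_2\leq4$ or $\mu\in\Z$. Then
$$
\vartheta\big(\Pp(\mu,D_1,D_2)\big)\ll D_1D_2\log\big(\|\mu\|^2/D_1\big)\,.
$$
\end{proposition}

The proof needs two lemmas. Put $G=A\times A$ and
$\mathcal L=L^{D_1}\boxtimes L^{D_2}$. A section of $\mathcal L$ is given by a
bihomogeneous polynomial $P$ of bidegree $(D_1,D_2)$. Its expansion along the
graph of $\mu$ is
$$
f_P=P(y_0,\dots,y_N;\,y_0\circ\mu,\dots,y_N\circ\mu)\in k[[t]]\,.
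$$
We first bound the order of vanishing of $f_P$. Fix an embedding $k\subseteq\C$.
We use the following case of \cite[Thm.~2.1]{Phi86}.

\begin{theorem}[Philippon]\label{thm:phi}
There is a constant $c_0$, depending only on the embedding of $A$, with the
following property. Let $W$ be a subspace of $\Lie(G_\C)$ and let $T\geq0$ be an
integer. Suppose that a nonzero section of $\mathcal L$ vanishes at the origin to
order at least $2gT+1$ along $W$. Then there is an abelian subvariety
$G'\subsetneq G_\C$ such that
\begin{equation}\label{eq:phi}
\binom{T+s}{s}\deg_{\mathcal L}(G')\leq c_0(D_1D_2)^g\,,
\end{equation}
where $s$ is the codimension of $W\cap\Lie(G')$ in $W$.
\end{theorem}

\begin{lemma}\label{lem:zero}
There are constants $C\geq 2$ and $c_1$ such that, under the assumptions of
Proposition~\ref{prop}, every nonzero section $P$ of $\mathcal L$ has
$f_P\neq0$, of order at most $c_1D_1D_2$.
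\end{lemma}

\begin{proof}
Let $W$ be the Lie algebra of the graph of $\mu$. Suppose that $f_P$ vanishes to
order at least $2gT+1$, and take $G'$ and $s$ from Theorem~\ref{thm:phi}. We must
show that $T\ll D_1D_2$. The variety $G'$ contains the graph of $\mu$ over an
abelian subvariety $B\subseteq A_\C$ of dimension $b=g-s$. We claim that
\begin{equation}\label{eq:claim}
\deg_{\mathcal L}(G')\gg(D_1D_2)^b\,,\qquad\text{and that $s\geq1$ if $C$ is
large enough.}
\end{equation}
Given this, \eqref{eq:phi} yields $T^s\ll(D_1D_2)^s$, and we are done. Let $L_1$
and $L_2$ be the pullbacks of $L$ by the two projections. They are nef, so every
term in the binomial expansion of $\deg_{\mathcal L}(G')$ is nonnegative.

\emph{The case $\mu\in\Z$.} Let $K$ be the kernel of $\pr_2\colon G'\to A_\C$.
Put $\kappa=\dim K$ and $e=\dim\pr_2(G')$, so that $e\geq b$. Since $K$ contains
$B[\mu]\times0$, it has at least $|\mu|^{2\max(b-\kappa,0)}$ connected
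components. By the projection formula, their number is a lower bound for
$(L_1^\kappa L_2^e\cdot G')$. Therefore
$$
\deg_{\mathcal L}(G')\geq D_1^\kappa D_2^e|\mu|^{2\max(b-\kappa,0)}
\geq(D_1D_2)^b\,(\mu^2/D_1)^{\max(b-\kappa,0)}\,.
$$
This gives the first half of \eqref{eq:claim}. If $s=0$, then $b=e=g$, and
$\kappa<g$ because $G'\neq G_\C$. Then \eqref{eq:phi} gives $\mu^2/D_1\leq c_0$,
which is false for $C>c_0$.

\emph{The case $D_2\leq4$.} Put $e=\dim\pr_1(G')\geq b$. The integer
$(L_1^eL_2^{\dim G'-e}\cdot G')$ is positive, so
$\deg_{\mathcal L}(G')\geq D_1^b\gg(D_1D_2)^b$.

Suppose that $s=0$. Then there is an abelian subvariety $A'\subsetneq A_\C$ such
that $(Q,Q')\mapsto(Q,\mu Q+Q')$ is an isomorphism $A_\C\times A'\to G'$. Let $H$
be the Riemann form of $L$, and let $\Pi$ be the orthogonal projection of
$\Lie(A_\C)$ onto $\Lie(A')^\perp$. By Poincar\'e's reducibility theorem, $\Pi$
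is a nonzero element of $\End(A_\C)\otimes\Q$. The Riemann form of $\mathcal L$
on $A_\C\times A'$ is
$$
D_1H(z)+D_2H(\mu z+w)=D_1H(z)+D_2H(\Pi\mu z)+D_2H\big(w+(1-\Pi)\mu z\big)\,.
$$
The number of sections of an ample line bundle is the covolume of the period
lattice for its Riemann form. The substitution $w\mapsto w+(1-\Pi)\mu z$
preserves volumes. Writing $Y=(\Pi\mu)^*\Pi\mu$, an operator on $\Lie(A_\C)$, we
get
\begin{align*}
\deg_{\mathcal L}(G')\geq h^0(G',\mathcal L)
&=h\cdot h^0(A',L)\,D_2^{\dim A'}\det(D_1+D_2Y)\\
&\geq h^0(A',L)\,D_1^{g-1}\big(D_1+\Tr Y\big)\,.
\end{align*}
By \eqref{eq:phi}, we have $h^0(A',L)\ll1$ and $\Tr Y\ll D_1$. The first bound
leaves finitely many possibilities for $A'$, since its period lattice is a
sublattice of bounded covolume in a fixed lattice. For each of them, the
$\Q$-linear map $F\to\End(A_\C)\otimes\Q$ sending $\mu$ to $\Pi\mu$ is injective,
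because $F$ is a field. It stays injective after tensoring with $\R$, so
$\Tr Y\gg\|\mu\|^2$. Thus $\|\mu\|^2\ll D_1$, which is false for large $C$.
\end{proof}

Next we bound the coefficients at the finite places, uniformly in $\mu$. For a
finite place $v$, a series $f=\sum f_\alpha t^\alpha$, and $\rho>0$, let
$|f|_{v,\rho}=\sup_\alpha|f_\alpha|_v\,\rho^{|\alpha|}$ be the Gauss norm.

\begin{lemma}\label{lem:finite}
For every finite place $v$ there is $\rho_v\in(0,1]$, equal to $1$ if
$v\notin S$, such that $|y_j\circ\mu|_{v,\rho_v}\leq1$ for all $j$ and all
$\mu\in\Oo$.
\end{lemma}

\begin{proof}
If $v\notin S$, then $\mu$ extends to the abelian scheme, and the series are
integral. If $v\in S$, let $w=(w_1,\dots,w_g)$ be parameters along the zero
section of the N\'eron model at $v$. Every $\mu$ extends to that model, so the
$w_i\circ\mu$ are integral power series in $w$ without constant term. The
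functions $y_1,\dots,y_N$ are convergent power series in $w$ without constant
term, and so are the $w_i$ in terms of $t$. Choose $\rho\leq1$ such that the
$y_j$, as series in $w$, have Gauss norm at most $1$ at radius $\rho$. Then
choose $\rho_v$ such that $|w_i|_{v,\rho_v}\leq\rho$ for all $i$. We obtain
$|w_i\circ\mu|_{v,\rho_v}\leq\rho$, and hence $|y_j\circ\mu|_{v,\rho_v}\leq1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Take $C$ as in Lemma~\ref{lem:zero}, and put $T=D_1D_2$. By projective normality,
$H^0(G,\mathcal L)$ has a basis of monomials $P_1,\dots,P_n$, where $n=h^2T^g$.
Write $f_j=f_{P_j}$.

\emph{The determinant.} Order the exponents $\alpha\in\Z_{\geq0}^g$ by total
degree and then lexicographically. The initial exponent of a nonzero series is
the least one that occurs in it. By Lemma~\ref{lem:zero} the $f_j$ are linearly
independent. So the nonzero elements of their span have exactly $n$ initial
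exponents $\alpha_1<\dots<\alpha_n$, and these satisfy $|\alpha_i|\leq c_1T$. Put
$$
\Delta=\det\big(\text{coefficient of $t^{\alpha_i}$ in $f_j$}\big)_{i,j}\in k\,.
$$
A matrix in $\GL_n(k)$ transforms the $f_j$ into series $f_j'$ with initial
exponents $\alpha_j$. The corresponding matrix of coefficients is triangular with
nonzero diagonal, so $\Delta\neq0$. It stays triangular, with the same diagonal,
if every $f_j'$ is multiplied by one series with constant term $1$. Therefore
$\Delta$ is unchanged when all the $f_j$ are multiplied by such a series, with
coefficients in any extension of $k$.

\emph{Finite places.} By Lemma~\ref{lem:finite}, applied to $1$ and to $\mu$, we
have $|f_j|_{v,\rho_v}\leq1$. Thus $\Delta$ is integral outside $S$, and
$\log|\Delta|_v\leq c_2nT$ for finite $v\in S$.

\emph{Archimedean places.} Fix an embedding $v\colon k\to\C$. The projective
embedding of $A_v(\C)$ is given by entire theta functions
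$\Theta_0,\dots,\Theta_N$ on its Lie algebra, with
$$
\Theta_0(0)=1\,,\qquad |\Theta_j(z)|\leq\exp\big(c_3(1+|z|^2)\big)\,.
$$
The endomorphism $\mu$ acts linearly, with $|\mu z|\ll\|\mu\|\,|z|$. On a fixed
polydisc of radius $\rho_0\leq1$, the logarithm $z=z(t)$ is holomorphic and
satisfies $|z(t)|\ll|t|$. To compute $\Delta$ we may replace $f_j$ by
$$
\Theta_0(z)^{D_1}\Theta_0(\mu z)^{D_2}f_j
=P_j\big(\Theta(z);\Theta(\mu z)\big)\,,\qquad z=z(t)\,.
$$
On the polydisc of radius $\rho=\rho_0D_1^{1/2}/\|\mu\|$ we have $|z|\ll1$ and
$|\mu z|^2\ll D_1$. There these functions are holomorphic and bounded by
$\exp(c_4T)$. Cauchy's inequalities give
$|\Delta|_v\leq n!\exp(c_4nT)\rho^{-c_1nT}$. Since $\log n\ll T$, we conclude
that for every $v\in S$
\begin{equation}\label{eq:upper}
\log|\Delta|_v\leq c_5\,nT\log\big(\|\mu\|^2/D_1\big)\,.
\end{equation}

\emph{Divisibility.} Let $\p\in\Pp(\mu,D_1,D_2)$ have norm $q>c_1T$, and take
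$\phi$ as in \eqref{eq:small}. On the formal group of $A_\p$, the map $\pi_\p$
raises each parameter to the $q$-th power. Hence $y_i\circ\mu$ and $y_i\circ\phi$
agree modulo $\p$ in all degrees less than $q$. So the reduction of our matrix
consists of Taylor coefficients of the $n$ sections
$$
(1,\phi)^*P_j\in H^0\big(A_\p,\,L^{D_1}\otimes\phi^*L^{D_2}\big)\,,
$$
taken in one common trivialization. This line bundle is ample. By Riemann--Roch
and \eqref{eq:small}, its space of sections has dimension
$$
h\cdot\deg\big(D_1+D_2\,\phi^\dagger\phi\big)^{1/2}\leq\tfrac12hT^g\leq n/2\,.
$$
The matrix thus has corank at least $n/2$ modulo $\p$, and so
$\operatorname{ord}_\p(\Delta)\geq n/2$.

The product formula and \eqref{eq:upper} now bound the contribution of the primes
of norm greater than $c_1T$ by $O(T\log(\|\mu\|^2/D_1))$. The remaining primes
contribute $O(T)$.
\end{proof}

\section{Frobenius classes near the boundary}\label{sec3}

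We keep the notations of Section~\ref{sec2}. Let $\p\notin S$ have norm $q$. The
algebra $F[\pi_\p]$ is commutative, and it is stable under $\dagger$ because
$\pi_\p^\dagger\pi_\p=q$. As $\dagger$ is positive, every homomorphism
$\psi\colon F[\pi_\p]\to\C$ carries $\dagger$ to complex conjugation. So for
$\phi\in F[\pi_\p]$ the eigenvalues of $\phi^\dagger\phi$ are the numbers
$|\psi(\phi)|^2$. For an embedding $\sigma$ of $F$, the \emph{normalized
$\sigma$-eigenvalues} at $\p$ are the numbers $q^{-1/2}\psi(\pi_\p)$ with
$\psi|_F=\sigma$.

We first prove a version of Theorem~\ref{thm1} in which $F$ has any degree.

\begin{theorem}\label{thm3}
Let $x\geq2$, and let $\zeta\in F\otimes\R$ satisfy $|\sigma(\zeta)|=1$ for all
$\sigma$. For each $\sigma$ let
$\delta_\sigma=\delta_{\bar\sigma}\in[x^{-1/2},1]$. Write $\delta$ for the
minimum of the $\delta_\sigma$ and $\gamma$ for their geometric mean. Let $\Pp$
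be the set of primes of norm at most $x$ at which, for every $\sigma$, all
normalized $\sigma$-eigenvalues are within $2\delta_\sigma$ of $\sigma(\zeta)$.
Then
$$
\vartheta(\Pp)\ll\gamma^2\delta^{-1}\log(2/\delta)\,x\,.
$$
\end{theorem}

\begin{proof}
For $1\leq j\leq\lceil1/\delta\rceil$, let $\Pp_j$ be the set of $\p\in\Pp$ with
\begin{equation}\label{eq:window}
(j-1)\delta\sqrt x<\Nm(\p)^{1/2}\leq j\delta\sqrt x\,.
\end{equation}
Since $\Oo$ is a lattice in $F\otimes\R$, there is $\nu_j\in\Oo$ at bounded
distance from $j\delta\sqrt x\,\zeta$. Note that $\delta\sqrt x\geq1$. Thus, for
$\p\in\Pp_j$ and $\psi|_F=\sigma$,
$$
|\psi(\nu_j-\pi_\p)|\ll\delta_\sigma\sqrt x\,.
$$
We balance these bounds by a unit. The product of the numbers
$\gamma/\delta_\sigma$ is $1$, so Dirichlet's unit theorem gives
$u\in\Oo^\times$ with $|\sigma(u)|\asymp\gamma/\delta_\sigma$ for all $\sigma$.
Put
$$
\mu_j=u\nu_j\,,\qquad \phi=\mu_j-u\pi_\p\,.
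$$
All eigenvalues of $\phi^\dagger\phi$ are at most
$D=\lceil c_6\gamma^2x\rceil$, for a suitable constant $c_6$. With
$(D_1,D_2)=(4D,4)$, the left side of \eqref{eq:small} is at most
$(8D)^{2g}\leq\frac14(16D)^{2g}$. Therefore $\Pp_j\subseteq\Pp(\mu_j,4D,4)$.

For $j$ larger than a constant we have $|\sigma(\nu_j)|\asymp j\delta\sqrt x$ for
all $\sigma$. Then $\|\mu_j\|\asymp j\gamma\sqrt x$, that is,
$\|\mu_j\|^2/D\asymp j^2$. So there is a constant $j_0$ such that
Proposition~\ref{prop} applies for $j\geq j_0$, and it gives
$$
\vartheta(\Pp_j)\ll\gamma^2x\log(2/\delta)\,.
$$
The primes in the sets $\Pp_j$ with $j<j_0$ have norm $O(\delta^2x)$, and
together they contribute $O(\gamma^2x)$. Summing over $j$ proves the theorem.
\end{proof}

To pass from $\vartheta$ to cardinalities, note that a set $\Pp$ of primes of
norm at most $x$ satisfies
\begin{equation}\label{eq:count}
\#\Pp\ll\big(\sqrt x+\vartheta(\Pp)\big)/\log x\,.
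\end{equation}
Each of our bounds for $\vartheta(\Pp)$ is $\gg\delta x\geq\sqrt x$, so the first
term can be dropped.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Choose the angles in $[0,\pi/2]$. If $\sigma|_M=\tau_i$, the normalized
$\sigma$-eigenvalues at $\p$ are among the numbers
$\zeta_\sigma\exp(\pm\sqrt{-1}\,\theta_{i,\p})$, where $\zeta_\sigma$ is a square
root of $\sigma(\varepsilon(\p))$. We may assume that
$\zeta_{\bar\sigma}=\overline{\zeta_\sigma}$. If $F$ is CM, this is a matter of
choice. If $F$ is totally real, the Weil pairing shows that $\varepsilon=1$, so
that $\zeta_\sigma=\pm1$. The $\zeta_\sigma$ thus define an element
$\zeta\in F\otimes\R$, which lies in a finite set independent of $\p$.

Put $\delta_\sigma=\delta_i$ when $\sigma|_M=\tau_i$. If
$\sin\theta_{i,\p}\leq\delta_i$, the normalized $\sigma$-eigenvalues are within
$2\delta_\sigma$ of $\zeta_\sigma$. All the $\tau_i$ have the same number of
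extensions to $F$, so $\gamma=(\delta_1\cdots\delta_m)^{1/m}$. Apply
Theorem~\ref{thm3} to each possible $\zeta$, and use \eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Take $F=\Q$. No unit is available to balance the eigenvalues, and we let $D_2$
grow instead. Divide the set $\Pp$ of primes in the statement into sets $\Pp_j$
as in \eqref{eq:window}. Put $\mu_j=\lceil j\delta\sqrt x\rceil$, or its negative
for the interval $[\pi-\delta,\pi]$.

Let $\p\in\Pp_j$ and $\phi=\mu_j-\pi_\p$. Of the $2g$ eigenvalues of
$\phi^\dagger\phi$, at least $2r$ are $O(\delta^2x)$, and all are $O(x)$. Hence,
for any $D_2$ and for $D_1=D_2\lceil\delta^2x\rceil$,
$$
\deg\big(D_1+D_2\,\phi^\dagger\phi\big)\leq(c_7D_1)^{2g}\,\delta^{-4(g-r)}\,.
$$
Choose $D_2=\lceil2c_7\,\delta^{-2(g-r)/g}\rceil$. Then \eqref{eq:small} holds,
and
$$
\delta^2x\leq D_1\leq D_1D_2\ll\delta^{4r/g-2}x\,.
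$$
If $\mu_j^2\geq CD_1$, Proposition~\ref{prop} gives
$\vartheta(\Pp_j)\ll\delta^{4r/g-2}x\log(2/\delta)$. The primes in the other sets
$\Pp_j$ have norm $O(D_1)$, and together they contribute $O(D_1)$. There are
$O(1/\delta)$ values of $j$, so the theorem follows from \eqref{eq:count}.
\end{proof}

\section{Scenarios of applicability}\label{sec4}

A \emph{limiting distribution} will mean a weak limit, along a sequence
$x\to\infty$, of the empirical distributions of the angles at the primes of norm
at most $x$. Such limits exist by compactness. The Sato--Tate conjecture asserts
that there is only one, and identifies it. In part $i)$ below, each
$\theta_{i,\p}$ may be either of its two possible values.

\begin{corollary}\label{cor:faces}
Let $A$ be an abelian variety of dimension $g$ over a number field.
\begin{enumerate}[i)]
\item Under Hypothesis~\ref{hyp}, every limiting distribution of
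$(\theta_1,\dots,\theta_m)$ gives mass zero to every face of $[0,\pi]^m$ of
dimension less than $m/2$.
\item Every limiting distribution of the normalized Frobenius classes gives mass
zero to the classes having $1$ or $-1$ as an eigenvalue of multiplicity greater
than $3g/2$.
\end{enumerate}
\end{corollary}

\begin{proof}
The mass of an open set is at most the lower limit of its empirical masses. By
Theorems~\ref{thm1} and~\ref{thm2}, the sets in question have open neighborhoods
of mass $O(\delta^\eta\log(2/\delta))$, for a fixed $\eta>0$ and every small
$\delta$.
\end{proof}

At the scale of the Weil bound we get a power saving.

\begin{corollary}\label{cor:extremal}
Let $A$ satisfy Hypothesis~\ref{hyp}, and let $g/2<r\leq g$. The number of primes
of norm at most $x$ such that $|\sigma(a_\p)|\geq2\Nm(\p)^{1/2}-1$ for at least
$r$ embeddings $\sigma$ of $F$ is $O\big(x^{1-(2r-g)/(4g)}\big)$.
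\end{corollary}

\begin{proof}
At such a prime, $\sin^2\theta_{i,\p}\leq\Nm(\p)^{-1/2}$ for a set of at least
$rm/g$ indices $i$. Consider the primes with $x/2<\Nm(\p)\leq x$ and a given such
set. Apply Theorem~\ref{thm1} with $\delta_i=(x/2)^{-1/4}$ on that set and
$\delta_i=1$ elsewhere. This gives $O(x^{1-(2r/g-1)/4})$ primes. Now sum over the
sets of indices and over dyadic intervals.
\end{proof}

\begin{remark}
The thresholds $1/2$ and $3/4$ come from the $1/\delta$ intervals in
\eqref{eq:window}, each of which needs its own determinant. The method gives
nothing at the other faces, or at interior points. In particular, it does not
show that $a_\p/\Nm(\p)^{1/2}$ usually stays away from $0$ when $A$ has no CM.
\end{remark}

\subsection*{Examples: modular abelian varieties}
Let $f\in S_2(\Gamma_1(N))$ be a newform. By the Eichler--Shimura relation, the
abelian variety $A_f$ satisfies Hypothesis~\ref{hyp} over $\Q$, with $F$ the
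coefficient field and $\varepsilon$ the Nebentypus (see \cite[\S3]{Rib92}). So
Corollary~\ref{cor} is a case of Corollary~\ref{cor:extremal}. There is no
restriction on the degree $m$, which \cite{FG} requires to be at most $2$. The
results apply equally to the base change of $A_f$ to any number field.

\end{document}
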